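\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{\it Example}
\newtheorem{remark}[theorem]{\it Remark}
\newenvironment{proof}{\noindent{\it Proof.\ }}{$\bullet$\par\vspace{4mm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\begin{center}
ON MULTIPLICATION MODULO A TRIANGULAR SET
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T=(T_1,\ldots,T_n)$ be a monic triangular set over a commutative ring $R$ and let $d$ be the product of its degrees. We study the cost of multiplying in $R[X_1,\ldots,X_n]/(T)$. The known general bounds contain a factor which is exponential in $n$. This factor had been removed for separable towers over a field and for triangular sets of special shapes.\\

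We remove it for every $T$ and every $R$. A product can be computed with $O(d\cdot 16^{\sqrt{\log_2 d}})=d^{1+o(1)}$ additions, subtractions and multiplications in $R$, all precomputation included. The algorithm makes no divisions, tests or random choices.\\

A similar exponential factor appears in Norton's border decomposition, which splits the product of a polynomial and the generating function of an $n$--dimensional sequence into $2^n$ summands. Our algorithm carries the quotient by $T_i$ into the next variable and marks each carry with a parameter $\eps$. The deformed algebra has a single generator once $\eps$ is inverted.\\

When $T_i\in R[X_i]$ for all $i$ there are fewer than $n$ carries, and the cost falls to $O(nd\log^2 d\,\log\log d)$.
\end{abstract}

\section{Introduction}

Triangular sets describe towers of algebraic extensions and the solutions of polynomial systems; see Aubry {\em et al.} (1999). They also give the recurrences of many $n$--dimensional ($n$--D) sequences. Most computations with a triangular set $T$ reduce to multiplication in $A(T)=R[X_1,\ldots,X_n]/(T)$. If $T_i$ has degree $d_i$ in $X_i$, an element of $A(T)$ has $d=d_1\cdots d_n$ coefficients, so one would like to multiply with about $d$ operations in $R$.

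For $n=1$ this is classical. For large $n$ there is an obstacle: before reduction, a product has $\prod(2d_i-1)$ coefficients, which can be nearly $2^nd$. Li {\em et al.} (2009) obtained the bound $O(4^nd\log d\log\log d)$, and Lebreton (2015) lowered $4^n$ to $3^n$. When all the degrees are $2$, these factors are larger than $d$ itself.

The exponential factor has been removed in two situations. Schost (2005) and Bostan {\em et al.} (2011) used deformations to treat, over suitable fields, triangular sets with restricted monomial support. Their results include the bound $O(d^{1+\eta})$, for any $\eta>0$, when each $T_i$ is univariate. Van der Hoeven \& Lecerf (2019, 2020) obtained $d\,e^{O(\sqrt{\log d})}$ for {\em separable} towers over a field. They replace groups of consecutive extensions by primitive ones. Primitive elements need not exist otherwise, as ${\mathbb F}[X_1,X_2]/(X_1^2,X_2^2)$ already shows. These papers leave open whether $d^{1+o(1)}$ operations suffice for an arbitrary triangular set. As far as we know, this was open even over a field of characteristic zero.

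We show that they suffice, over any commutative ring (Theorem~\ref{main}). Thus multiple roots, inseparable extensions and coefficient rings such as ${\mathbb Z}/2^k{\mathbb Z}$ are all covered, with a bound of the form previously known in the separable case.

In more detail, Section 2 recalls the approach of Norton (1995) to sequences over a commutative ring. The generating function $\Gamma(s)$ is a series in $X_1^{-1},\ldots,X_n^{-1}$, and a product $b\cdot\Gamma(s)$ is cut into $2^n$ summands by a ``border'' partition. For $n=1$ the two summands give a quotient and a remainder. For univariate $T_i$, one of the $2^n$ summands gives the product in $A(T)$, and the others account for the factor $2^n$.

In Section 3 the relation $T_i=0$ is replaced by $T_i=\eps X_{i+1}$, so that what crosses the border in direction $i$ is carried into direction $i+1$. After inverting $\eps$, the resulting algebra is generated by $X_1$ (Theorem~\ref{linked}), and we recover $A(T)$ at $\eps=0$. If there are few carries, we may impose $\eps^h=1$ for a small $h$. This gives a quasi--linear algorithm for univariate $T_i$ (Corollary~\ref{separated}).

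In general there can be about $d$ carries. Section 4 therefore links the variables only within blocks, and works to a fixed precision in $\eps$. The main point is that one $\eps$ serves all the blocks, and that the precisions which they require add up rather than multiply. We end with a corollary on inverses. We do not reach $d(\log d)^{O(1)}$ for arbitrary $T$, and that question remains open.

Several ingredients come from earlier work. Grouping the variables into blocks is the strategy of van der Hoeven \& Lecerf (2019). Recovering an exact product from a deformed one goes back to Bini (1980), and to Schost (2005) for quotients of polynomial rings. Relations of the form $X_{i+1}=T_i(X_1,\ldots,X_i)$ occur for the key polynomials of MacLane (1936), the approximate roots of Abhyankar \& Moh (1973) and the contact towers of van der Hoeven \& Lecerf (2025). Finally, for $T_i=X_i^{d_i}$, counting carries modulo $n$ is a device which we know from the programming--contest literature, where it is attributed to Baitian Li; {\em cf.} the subset convolution of Bj\"orklund {\em et al.} (2007). Corollary~\ref{separated} should be regarded as an extension of that device.

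\subsection{Notation}

Rings are commutative with $1$ and logarithms are to base $2$. In cost estimates, $\log\log d$ is taken to be at least $1$. A polynomial has {\em length} $\ell$ if its degree is less than $\ell$.

\begin{center}
\begin{tabular}{ll}
{\bf Notation} & {\bf Meaning}\\[2mm]
$A(T)$ & Quotient by the triangular set $T$, free of rank $d$.\\
$\M(\ell)$ & Cost of multiplying polynomials of length $\ell$ over $R$.\\
$\Gamma(s)$ & Generating function of the sequence $s$.\\
$b\circ s$ & The sequence $s$ shifted by the polynomial $b$.\\
$\beta_I(b,s)$ & Summand of $b\cdot\Gamma(s)$ with positive exponents exactly on $I$.\\
$B(F,\eps)$ & Linked algebra of the triangular set $F$.\\
$\ph_k,\ P$ & Univariate polynomials attached to $B(F,\eps)$.\\
$\rho(\alpha),\ \kappa$ & Pole order of the monomial $Y^\alpha$, and its maximum.\\
$O_j$ & Algebra obtained by linking the first $j$ blocks.\\
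$Q_j$ & The truncation $O_j/\eps^{N_j}O_j$.
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Triangular sets}

Fix degrees $d_1,\ldots,d_n$. An exponent $\alpha$ is {\em reduced} if $0\le\alpha_i<d_i$ for all $i$, and a polynomial is reduced if all its exponents are.

\begin{definition}
A {\em triangular set} over $R$ with these degrees is a list $T=(T_1,\ldots,T_n)$ in which $T_i-X_i^{d_i}$ is a reduced polynomial in $R[X_1,\ldots,X_i]$. It is {\em separated} if $T_i\in R[X_i]$ for all $i$.
\end{definition}

Successive division shows that the reduced monomials form an $R$--basis of $A(T)$. To {\em multiply in} $A(T)$ is to compute, from the coefficients of $T$ and of reduced polynomials $a$ and $b$, the reduced polynomial congruent to $ab$.

If $d_i=1$, then $X_i$ occurs in no reduced polynomial and can be dropped. So {\em we assume that every $d_i\ge2$}. Then $n\le\log d$, and $T$ has fewer than $2d$ non--leading coefficients.

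\subsection{Costs}

Our algorithms are straight--line programs with operations $+,-,\times$ and constants $0,1$. Each program depends only on the degrees and is valid over every ring. Its {\em cost} is the number of operations. By Cantor \& Kaltofen (1991), polynomials of length $\ell$ can be multiplied by such a program with cost $\M(\ell)=O(\ell\log\ell\log\log\ell)$.

We often use Kronecker substitution. Suppose that two polynomials in $S[t,Z]$ have length $e$ in $t$ and length $\ell$ in $Z$. Setting $Z=t^{2e}$ turns their product into one product of length $2e\ell$ in $S[t]$.

\begin{definition}
Let $S$ be an $R[\eps]$--algebra whose elements are stored, not necessarily uniquely, as lists of elements of $R$. We say that $S$ has {\em unit cost} $\mu$ if

(a) a sum, a difference or a multiplication by a power of $\eps$ costs at most $\mu$

(b) a product of two polynomials of length $\ell$ over $S$ costs at most $\mu\ell$.
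\end{definition}

We only require (b) for the lengths which occur below, and these are all $O(d)$.

\subsection{Sequences and the border decomposition}

We follow Norton (1995). An $n$--D sequence over a ring $S$ is a function $s:-{\mathbb N}^n\to S$, and $\Gamma(s)=\sum_\alpha s_\alpha X^\alpha$. A polynomial $b$ acts by $(b\circ s)_\alpha=\sum_\gamma b_\gamma s_{\alpha-\gamma}$.

For $I\subseteq\{1,\ldots,n\}$, let $\beta_I(b,s)$ be the sum of those terms of $b\cdot\Gamma(s)$ whose exponent of $X_i$ is positive precisely when $i\in I$. This gives the {\em border decomposition}
$$b\cdot\Gamma(s)=\sum_I\beta_I(b,s),\qquad \beta_\emptyset(b,s)=\Gamma(b\circ s).$$
For $n=1$ the remaining summand is the {\em border polynomial}, which we write as $\beta(b,s)$.

The next lemma is the usual fast division, expressed in these terms. A monic $P\in S[t]$ is invertible in $S((t^{-1}))$.

\begin{lemma}\label{division}
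Let $P\in S[t]$ be monic of degree $e\ge1$ and define $u$ by $\Gamma(u)=t/P$. Let $c=qP+c'$, where $c'$ has length $e$. Then

(a) $\beta(c,u)=tq$ and $\Gamma(c\circ u)=tc'/P$

(b) if $c$ has length $2e$, then $q$ and $c'$ can be found with $e$ subtractions and two products of length $e$; in each product, one factor depends only on $P$

(c) if $S$ has unit cost $\mu$, these two factors can be computed with cost $O(\mu e)$.
\end{lemma}

\begin{proof}
(a) We have $c\cdot\Gamma(u)=tq+tc'/P$. The first summand has only positive exponents and the second has none.

(b) Write $\Gamma(u)=t^{1-e}\sum_{i\ge0}v_it^{-i}$. The term $c_kt^k\cdot v_it^{1-e-i}$ has positive exponent only if $i\le k-e$. Hence $q$ can be read from the product of $\sum_{k=e}^{2e-1}c_kt^{k-e}$ and $\sum_{i<e}v_it^{e-1-i}$. Then $c'\equiv c-q\,(P-t^e)\bmod t^e$.

(c) Use Newton's iteration (von zur Gathen \& Gerhard (2013), Section 9.1). It makes $O(1)$ products of each length $1,2,4,\ldots$ below $2e$, and no division since $v_0=1$.
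\end{proof}

For separated $T$ we can identify all $2^n$ summands.

\begin{proposition}\label{border}
Let $T$ be separated, let $a$ and $b$ be reduced, and define $s$ by $\Gamma(s)=X_1\cdots X_n\,a/(T_1\cdots T_n)$. There are reduced polynomials $c_I$ such that
$$\beta_I(b,s)=X_1\cdots X_n\,c_I\Big/\prod_{i\notin I}T_i,\qquad ab=\sum_I c_I\prod_{i\in I}T_i.$$
In particular, $c_\emptyset$ is the product of $a$ and $b$ in $A(T)$.
\end{proposition}

\begin{proof}
By linearity we may take $a$ and $b$ to be monomials. Then $b\cdot\Gamma(s)$ is a product of $n$ series, each in one variable. Split each of them by Lemma~\ref{division}(a) and expand. The quotients are reduced, since $ab$ has degree at most $2d_i-2$ in $X_i$. Summing over $I$ and clearing denominators gives the second identity.
\end{proof}

Thus a fast algorithm cannot afford to write down every $c_I$.

\subsection{Expansion in powers of a polynomial}

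The following is also standard; {\em cf.} von zur Gathen \& Gerhard (2013), Section 9.2.

\begin{lemma}\label{radix}
Let $S$ have unit cost $\mu$, let $\ph\in S[t]$ be monic of degree $E\ge1$, and let $k\ge2$. The map $(c_0,\ldots,c_{k-1})\mapsto\sum c_i\ph^i$ is a bijection from $k$--tuples of polynomials of length $E$ to polynomials of length $kE$. The map, its inverse and $\ph^k$ can be computed with cost $O(\mu kE\log k)$.
\end{lemma}

\begin{proof}
Repeated squaring gives $\ph^k$ and the $\ph^{2^i}$ with $2^i<k$, at cost $O(\mu kE)$. If $2^i<k\le2^{i+1}$, split the tuple after its first $2^i$ entries. The values of the two parts are combined by one multiplication by $\ph^{2^i}$. They are recovered by one division by $\ph^{2^i}$, using Lemma~\ref{division}. The recursion has $O(\log k)$ levels, each of total cost $O(\mu kE)$.
\end{proof}

\section{Carrying across the border}

\subsection{The linked algebra}

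In this subsection and the next, $S$ is a ring, $\eps\in S$, and $F=(F_1,\ldots,F_r)$ is a triangular set over $S$ in $Y_1,\ldots,Y_r$, with degrees $e_k\ge2$. Put $E_k=e_1\cdots e_k$, $E_0=1$ and $e=E_r$. We write
$$F_k=Y_k^{e_k}+\sum_\alpha F_{k,\alpha}Y^\alpha,$$
where $\alpha$ runs over the reduced exponents in the first $k$ variables.

\begin{definition}
The {\em linked algebra} of $F$ is
$$B(F,\eps)=S[Y_1,\ldots,Y_r]/(F_1-\eps Y_2,\ \ldots,\ F_{r-1}-\eps Y_r,\ F_r).$$
\end{definition}

It is convenient to put $Y_{r+1}=0$. Define $\rho_1=0$ and $\rho_{k+1}=e_k\rho_k+1$. For $\alpha\in{\mathbb N}^r$, let
$$w(\alpha)=\sum_k\alpha_kE_{k-1},\qquad \rho(\alpha)=\sum_k\alpha_k\rho_k,$$
and put $\kappa=\rho_{r+1}-r$.

\begin{lemma}\label{weights}
(a) The function $w$ maps the reduced exponents in the first $k$ variables bijectively onto $\{0,\ldots,E_k-1\}$.

(b) These exponents satisfy $\rho(\alpha)\le\rho_{k+1}-k\le e_k\rho_k$. In particular, $\rho(\alpha)\le\kappa$ for every reduced $\alpha$.

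(c) $0\le\kappa<2e_2\cdots e_r$.
\end{lemma}

\begin{proof}
Part (a) is mixed--radix notation. For (b), note that
$$\sum_{l\le k}(e_l-1)\rho_l=\sum_{l\le k}(\rho_{l+1}-\rho_l-1)=\rho_{k+1}-k.$$
For (c), $\rho_{r+1}=1+e_r+e_re_{r-1}+\cdots+e_r\cdots e_2$. This sum has $r$ terms, and each is at least twice the one before.
\end{proof}

We now define polynomials in $S[t]$ by $\ph_1=t$ and
\begin{equation}\label{phi}
\ph_{k+1}=\ph_k^{e_k}+\sum_\alpha F_{k,\alpha}\,\eps^{e_k\rho_k-\rho(\alpha)}\,\ph^\alpha,\qquad\mbox{where }\ph^\alpha=\prod_l\ph_l^{\alpha_l}.
\end{equation}
The powers of $\eps$ are non--negative by Lemma~\ref{weights}(b). By Lemma~\ref{weights}(a) and induction, $\ph_{k+1}$ is monic of degree $E_k$ and $\ph^\alpha$ is monic of degree $w(\alpha)$. We put $P=\ph_{r+1}$.

\begin{theorem}\label{linked}
Suppose that $\eps$ is not a zero--divisor in $S$, and let $B=B(F,\eps)$. Then

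(a) the reduced monomials form an $S$--basis of $B$

(b) in $B$, we have $P(Y_1)=0$ and $\ph^\alpha(Y_1)=\eps^{\rho(\alpha)}Y^\alpha$

(c) $t\mapsto Y_1$ gives an isomorphism $S[\eps^{-1}][t]/(P)\cong B[\eps^{-1}]$, and
$$\eps^\kappa B\ \subseteq\ \bigoplus_{i<e}S\,Y_1^i\ \subseteq\ B.$$
\end{theorem}

\begin{proof}
We first show that the reduced monomials span $B$. In a monomial $Y^\alpha$ with $\alpha_k\ge e_k$, replace one factor $Y_k^{e_k}$ by
\begin{equation}\label{rewrite}
\eps Y_{k+1}-\sum_\gamma F_{k,\gamma}Y^\gamma.
\end{equation}
Here $Y_k^{e_k}$ has weight $w=E_k$, and each $Y^\gamma$ has smaller weight. For $k<r$, the monomial $Y_{k+1}$ has weight $E_k$ but smaller total degree. So the pair (weight, total degree) decreases lexicographically, and the rewriting terminates.

Next, put $C=S[\eps^{-1}][t]/(P)$. Dividing (\ref{phi}) by $\eps^{e_k\rho_k}$ gives
$$F_k(\eps^{-\rho_1}\ph_1,\ldots,\eps^{-\rho_k}\ph_k)=\eps\cdot\eps^{-\rho_{k+1}}\ph_{k+1}.$$
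For $k=r$, the right--hand side is zero in $C$. Hence $Y_k\mapsto\eps^{-\rho_k}\ph_k$ defines a homomorphism $\theta:B\to C$ of $S$--algebras, with $\theta(Y_1)=t$ and $\theta(Y^\alpha)=\eps^{-\rho(\alpha)}\ph^\alpha$.

For reduced $\alpha$, the $\ph^\alpha$ are monic of degrees $0,1,\ldots,e-1$. So $\theta$ maps the reduced monomials to an $S[\eps^{-1}]$--basis of $C$. Since $S$ embeds in $S[\eps^{-1}]$, this proves (a). It also shows that $\theta$ is injective and that it becomes an isomorphism when $\eps$ is inverted.

The identities in (b) hold after applying $\theta$, and therefore hold in $B$. Finally, $\eps^\kappa Y^\alpha=\eps^{\kappa-\rho(\alpha)}\ph^\alpha(Y_1)$ for reduced $\alpha$, which gives the inclusions in (c).
\end{proof}

\begin{remark}\rm
In terms of sequences, linking reduces $r$ dimensions to one. Let $s$ be annihilated by the relations of $B(F,\eps)$, and let $s'$ be its restriction to the first axis. Then $P\circ s'=0$ and $\eps^{\rho(\alpha)}s_{-\alpha}=(\ph^\alpha\circ s')_0$. The one--dimensional decomposition of Lemma~\ref{division} can therefore do the work of the $2^r$--fold one.
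\end{remark}

\subsection{Changing basis}

Let $\Phi$ be the $S$--linear map $(c_\alpha)\mapsto\sum c_\alpha\ph^\alpha$, where $\alpha$ runs over the reduced exponents. It is a bijection onto the polynomials of length $e$, because the $\ph^\alpha$ are monic of degrees $0,\ldots,e-1$. The definitions of $\ph_k$ and $\Phi$ commute with ring homomorphisms, and the next lemma makes no assumption on $\eps$.

\begin{lemma}\label{change}
If $S$ has unit cost $\mu$, then $\ph_1,\ldots,\ph_{r+1}$ can be computed from $F$ with cost $O(\mu e\log e)$. Given these, the same bound holds for one evaluation of $\Phi$ or of $\Phi^{-1}$.
\end{lemma}

\begin{proof}
To evaluate $\Phi$, sum over $\alpha_1$, then over $\alpha_2$, and so on. Stage $k$ consists of $e/E_k$ applications of Lemma~\ref{radix} to $\ph_k$, with tuples of size $e_k$. It costs $O(\mu e\log e_k)$, and $\sum\log e_k=\log e$. For $\Phi^{-1}$, undo the stages in reverse order.

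By (\ref{phi}), $\ph_{k+1}$ is obtained from $\ph_k^{e_k}$ and one evaluation of the corresponding map for the first $k$ variables. This costs $O(\mu E_k\log E_k)$, and $\sum E_k\le2e$.
\end{proof}

\subsection{Triangular sets with few carries}

We apply the construction to all of $T$, with $S=R[\eps]$ and $\eps$ an indeterminate. By Theorem~\ref{linked}(a), a product of reduced $a,b\in R[X_1,\ldots,X_n]$ has the unique form
\begin{equation}\label{product}
ab=\sum_{\alpha\ \rm reduced}c_\alpha(\eps)X^\alpha\quad\mbox{in }B(T,\eps).
\end{equation}
The product in $A(T)$ is $\sum c_\alpha(0)X^\alpha$. We say that $T$ has {\em fewer than $h$ carries} if $\deg c_\alpha<h$ for all $a$, $b$ and $\alpha$.

\begin{theorem}\label{few}
Let $h\le2d$. There is a program of cost $O(hd\log^2d\log\log d)$ which multiplies in $A(T)$ whenever $T$ has fewer than $h$ carries.
\end{theorem}

\begin{proof}
Let $S=R[\eps]/(\eps^h-1)$. Multiplication by any integer power of $\eps$ is a cyclic shift. By Kronecker substitution, $S$ has unit cost $O(h\log d\log\log d)$.

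Since $\eps$ is a unit of $S$, Theorem~\ref{linked} identifies the linked algebra of $T$ over $S$ with $S[t]/(P)$, sending $X^\alpha$ to $\eps^{-\rho(\alpha)}\ph^\alpha$. Convert $a$ and $b$ by Lemma~\ref{change}, multiply modulo $P$ by Lemma~\ref{division}, and convert back. This gives each $c_\alpha$ modulo $\eps^h-1$, within the stated cost. As $\deg c_\alpha<h$, we can read off $c_\alpha(0)$.
\end{proof}

For separated $T$, the $2^n$ summands of Proposition~\ref{border} collapse to $n$ powers of $\eps$.

\begin{corollary}\label{separated}
(a) A separated $T$ has fewer than $n$ carries. Hence multiplication in $A(T)$ costs $O(nd\log^2d\log\log d)$.

(b) If each $T_i$ has total degree $d_i$, then $T$ has fewer than $1+2\sum(d_i-1)$ carries.
\end{corollary}

\begin{proof}
(a) It suffices to consider a monomial $X^\gamma$ with $\gamma_i\le2d_i-2$ for all $i$. We claim that for $0\le k<n$,
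$$X_1^{\gamma_1}\cdots X_k^{\gamma_k}=x+yX_{k+1}\quad\mbox{in }B(T,\eps),$$
where $x$ and $y$ are reduced in $X_1,\ldots,X_k$ and have degree at most $k$ in $\eps$. This is clear for $k=0$.

Suppose that it holds for $k-1$, and multiply by $X_k^{\gamma_k}$. The two resulting powers of $X_k$ have length $2d_k$. So each of them equals $c'+qT_k=c'+\eps qX_{k+1}$, with $q,c'\in R[X_k]$ of length $d_k$. This proves the claim. At the last step $T_n=0$, and the degree in $\eps$ does not increase.

(b) Give $\eps$ degree $1$. As $d_k\ge2$, the substitution (\ref{rewrite}) does not increase total degree, and $ab$ has total degree at most $2\sum(d_i-1)$.
\end{proof}

\begin{example}\rm
Taking $T_i=X_i^{d_i}-1$, we can multiply in the group algebra of any abelian group of order $d$, over any ring, with cost $O(d\log^3d\log\log d)$.
\end{example}

\begin{example}\rm\label{many}
Let $T=(X_1^k,\ X_2^2-X_1^{k-1}X_2)$, so that $d=2k$. Then $\ph_2=t^k$ and $P=t^{2k}-\eps t^{2k-1}$. The monomial $x=X_1^{k-1}X_2$ corresponds to $\eps^{-1}t^{2k-1}$. Hence $tx=\eps x$ and $x^2=\eps^{d-2}x$. So Theorem~\ref{few} does not give a subquadratic bound in general.
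\end{example}

\section{Arbitrary triangular sets}

\subsection{Blocks}

Let $\Delta>1$ be a parameter with $\Delta\le d^2$, to be chosen later.

\begin{lemma}\label{blocks}
The indices $1,\ldots,n$ can be split into $m\le1+\log d/\log\Delta$ intervals $\{u,\ldots,v\}$, each satisfying $d_{u+1}\cdots d_v\le\Delta$.
\end{lemma}

\begin{proof}
Let $v$ be the largest index not yet used, and take the least $u\ge1$ with $d_{u+1}\cdots d_v\le\Delta$. If $u>1$, then $d_u\cdots d_v>\Delta$. This holds for every interval except the lowest, so $\Delta^{m-1}\le d$.
\end{proof}

We call these intervals {\em blocks} and number them in increasing order. Let $t_j$ be the first variable of block $j$, let $g_j$ be the product of its degrees, and put $D_j=g_1\cdots g_j$, $D_0=1$.

Put $O_0=R[\eps]$. The $T_i$ in block $j$ form a triangular set $F^{(j)}$ in the variables of that block. Its coefficients are reduced polynomials in the earlier variables, which we regard as elements of $O_{j-1}$. We define
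$$O_j=B(F^{(j)},\eps)\quad\mbox{over }S=O_{j-1}.$$
By Theorem~\ref{linked}(a) and induction, $O_j$ is free over $R[\eps]$ on the reduced monomials in the first $j$ blocks. In particular, $\eps$ is not a zero--divisor in $O_j$, so the theorem applies at the next step. Clearly $O_m/\eps O_m=A(T)$.

Let $P_j\in O_{j-1}[t]$ and $\kappa_j$ be the polynomial $P$ and the number $\kappa$ of block $j$. By Lemma~\ref{weights}(c), $\kappa_j<2\Delta$. We put
$$K_j=\kappa_1+\cdots+\kappa_j,\qquad N_j=1+2(K_m-K_j),\qquad W=3K_m+1.$$
Thus $N_m=1$, $N_{j-1}=N_j+2\kappa_j$ and $W=O(m\Delta)$. We shall compute in the rings
$$Q_j=O_j/\eps^{N_j}O_j,$$
the last of which is $A(T)$.

\subsection{Representatives}

\begin{lemma}\label{lattice}
The monomials $t_1^{i_1}\cdots t_j^{i_j}$ with $0\le i_l<g_l$ form a basis of $O_j[\eps^{-1}]$ over $R[\eps,\eps^{-1}]$. Their $R[\eps]$--span $O'_j$ satisfies
$$\eps^{K_j}O_j\subseteq O'_j\subseteq O_j.$$
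\end{lemma}

\begin{proof}
This is trivial for $j=0$. By Theorem~\ref{linked}(c), the $t_j^i$ with $i<g_j$ form a basis of $O_j[\eps^{-1}]$ over $O_{j-1}[\eps^{-1}]$. By the same result and induction,
$$\eps^{K_j}O_j\subseteq\bigoplus_{i<g_j}\eps^{K_{j-1}}O_{j-1}\,t_j^i\subseteq\bigoplus_{i<g_j}O'_{j-1}\,t_j^i=O'_j.$$
The other inclusion holds because the $t_l$ lie in the ring $O_j$.
\end{proof}

{\em From now on, coordinates are taken in this basis.} The coordinates of an element of $O_j$ are Laurent polynomials in $\eps$, with no exponent below $-K_j$.

\begin{definition}
A {\em $j$--representative} is an element of $O_j$ whose coordinates have no exponent of $\eps$ greater than $N_j-1$.
\end{definition}

A $j$--representative is stored as $D_j(K_j+N_j)\le D_jW$ elements of $R$. Deleting the terms with exponent at least $N_j$ changes an element of $O_j$ by an element of $\eps^{N_j}O'_j\subseteq\eps^{N_j}O_j$. So this {\em truncation} stays inside $O_j$ and preserves the class in $Q_j$.

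We store elements of $Q_j$ as $j$--representatives. Sums, differences and multiplication by $\eps^i$ with $i\ge0$ then cost at most $D_jW$. A representative is required to lie in the ring $O_j$, not merely to have small poles. This is why no precision is lost in a sequence of ring operations in $Q_j$.

The next lemma moves between levels. Both moves only re--index or discard coefficients.

\begin{lemma}\label{moves}
Let $1\le j\le m$.

(a) If $x$ is a $j$--representative, then $\eps^{\kappa_j}x=\sum_{i<g_j}x_it_j^i$, where the $x_i$ are $(j-1)$--representatives.

(b) Let $y\in O_j$, let $0\le k\le2\kappa_j$, and let the $x_i$ be $(j-1)$--representatives with
$$\sum_{i<g_j}x_it_j^i\equiv\eps^ky\bmod\eps^{N_{j-1}}O_j.$$
Then $\eps^{-k}\sum x_it_j^i$ lies in $O_j$, and its truncation represents the class of $y$ in $Q_j$.
\end{lemma}

\begin{proof}
(a) The $x_i$ lie in $O_{j-1}$ by Theorem~\ref{linked}(c). Their coordinates are those of $x$ multiplied by $\eps^{\kappa_j}$, and so have exponents less than $N_j+\kappa_j\le N_{j-1}$.

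(b) The element differs from $y$ by an element of $\eps^{N_{j-1}-k}O_j\subseteq\eps^{N_j}O_j$.
\end{proof}

\subsection{Products and conversions}

The {\em data} of block $j$ are the images in $Q_{j-1}[t]$ of its polynomials $\ph_k$, including $P_j$, together with the two fixed factors of Lemma~\ref{division}(b) for $P_j$.

\begin{lemma}\label{products}
Given the data of blocks $1,\ldots,j$, the ring $Q_j$ has unit cost
$$\mu_j=O(12^jD_jW\log^2d).$$
\end{lemma}

\begin{proof}
Let $\M_j(\ell)$ be the cost of multiplying two polynomials of length $\ell$ in $Q_j[Z]$. Since $Q_0=R[\eps]/(\eps^{N_0})$, Kronecker substitution gives $\M_0(\ell)\le\M(2W\ell)$.

Let $j\ge1$ and let $x,y\in O_j[Z]$ have length $\ell$ and $j$--representatives as coefficients. By Lemma~\ref{moves}(a), we may regard $\eps^{\kappa_j}x$ and $\eps^{\kappa_j}y$ as elements of $O_{j-1}[t,Z]$, of length $g_j$ in $t$. Multiply their images in $Q_{j-1}[t,Z]$. This is one product of length $2g_j\ell$ over $Q_{j-1}$.

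The result has $2\ell-1$ coefficients with respect to $Z$, each of length $2g_j$ in $t$. Reduce all of them modulo $P_j$ by Lemma~\ref{division}(b). In each of the two products of that lemma, one factor is common to all the coefficients. So by Kronecker substitution, the reduction takes two products of length $4g_j\ell$ over $Q_{j-1}$, and $O(g_j\ell)$ subtractions.

Since $P_j(t_j)=0$ in $O_j$, the remainders give $\eps^{2\kappa_j}xy$ modulo $\eps^{N_{j-1}}O_j[Z]$. Lemma~\ref{moves}(b) with $k=2\kappa_j$ now gives $xy$ in $Q_j[Z]$. Therefore
$$\M_j(\ell)\le3\,\M_{j-1}(4g_j\ell)+O(\ell D_jW),$$
with an absolute implied constant. Unrolling the recursion,
$$\M_j(\ell)\le3^j\,\M(2\cdot4^jD_jW\ell)+O(12^jD_jW\ell).$$
We have $j\le\log d$ and $\Delta\le d^2$. So for $\ell=O(d)$ the argument of $\M$ is $d^{O(1)}$, and $\M_j(\ell)=O(12^jD_jW\ell\log^2d)$.
\end{proof}

\begin{lemma}\label{conversions}
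Given the data of blocks $1,\ldots,j$, each of the following costs $O(12^jD_jW\log^3d)$:

(a) from a reduced polynomial $a$ over $R$ in the first $j$ blocks, find a $j$--representative of its class in $Q_j$

(b) from a $j$--representative $x$, find the reduced polynomial over $R$ which is congruent to $x$ modulo $\eps O_j$.
\end{lemma}

\begin{proof}
For $j=0$ there is nothing to do in (a), and in (b) we take the constant term. Let $j\ge1$, and let $Y$, $\rho$, $\ph$ and $\Phi$ refer to block $j$.

(a) Write $a=\sum a_\alpha Y^\alpha$ and convert the $g_j$ coefficients $a_\alpha$ recursively. By Theorem~\ref{linked}(b),
$$\eps^{\kappa_j}a=\sum_\alpha\eps^{\kappa_j-\rho(\alpha)}a_\alpha\,\ph^\alpha(t_j).$$
Evaluate $\Phi$ over $Q_{j-1}$ and apply Lemma~\ref{moves}(b) with $k=\kappa_j$.

(b) Write $x=\sum x_\alpha Y^\alpha$ with $x_\alpha\in O_{j-1}$. Lemma~\ref{moves}(a) gives a polynomial of length $g_j$ over $O_{j-1}$ whose value at $t_j$ is $\eps^{\kappa_j}x$. By Theorem~\ref{linked}(b) and (c), this polynomial is $\sum\eps^{\kappa_j-\rho(\alpha)}x_\alpha\ph^\alpha$. So evaluating $\Phi^{-1}$ over $Q_{j-1}$ gives $(j-1)$--representatives
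$$y_\alpha\equiv\eps^{\kappa_j-\rho(\alpha)}x_\alpha\bmod\eps^{N_{j-1}}O_{j-1}.$$
As $N_{j-1}>\kappa_j$, the element $\eps^{\rho(\alpha)-\kappa_j}y_\alpha$ lies in $O_{j-1}$ and is congruent to $x_\alpha$ modulo $\eps O_{j-1}$. It is again a $(j-1)$--representative, and we convert it recursively.

In both cases, Lemma~\ref{change} shows that the cost $C_j$ satisfies
$$C_j\le g_jC_{j-1}+O(\mu_{j-1}\,g_j\log d).$$
By Lemma~\ref{products}, $C_j/D_j\le C_{j-1}/D_{j-1}+O(12^jW\log^3d)$. Summing over $j$ gives the result.
\end{proof}

\begin{lemma}\label{data}
Given the data of blocks $1,\ldots,j-1$, those of block $j$ can be computed from $T$ with cost $O(12^jD_jW\log^3d)$.
\end{lemma}

\begin{proof}
The set $F^{(j)}$ has at most $2g_j$ non--leading coefficients, each a reduced polynomial in the first $j-1$ blocks. Convert them by Lemma~\ref{conversions}(a). Then apply Lemmas~\ref{change} and \ref{division}(c) over $Q_{j-1}$. The cost is $2g_jC_{j-1}+O(\mu_{j-1}g_j\log d)$.
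\end{proof}

\subsection{The main theorem}

The last three lemmas combine as follows.

\begin{algorithm}\label{alg}\rm\mbox{}

Input: A triangular set $T$ over a ring $R$, and reduced polynomials $a$ and $b$.

Output: The reduced polynomial congruent to $ab$ modulo $T$.

1. Form the blocks of Lemma~\ref{blocks}, with $\log\Delta=\sqrt{\log12\cdot\log d}$.

2. For $j=1,\ldots,m$, compute the data of block $j$ by Lemma~\ref{data}.

3. Convert $a$ and $b$ to $m$--representatives by Lemma~\ref{conversions}(a).

4. Multiply them in $Q_m$ by Lemma~\ref{products}.

5. Convert the product to a reduced polynomial by Lemma~\ref{conversions}(b).
\end{algorithm}

\begin{theorem}\label{main}
For any degrees $d_1,\ldots,d_n$ with product $d$, Algorithm~\ref{alg} is a straight--line program of cost
$$O\big(d\cdot16^{\sqrt{\log d}}\big)$$
which multiplies in $A(T)$, for every commutative ring $R$ and every triangular set $T$ over $R$ with these degrees. The implied constant is absolute.
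\end{theorem}

\begin{proof}
The output is correct because $Q_m=O_m/\eps O_m=A(T)$. The blocks, the precisions and all the re--indexing depend only on the degrees. Also $1<\Delta\le d^2$, since $\log 12<4$ and $\log d\ge1$.

By Lemmas~\ref{products}, \ref{conversions} and \ref{data}, the total cost is
$$O(12^mdW\log^3d)=O(12^m\Delta\,d\log^4d).$$
By Lemma~\ref{blocks} and the choice of $\Delta$,
$$12^m\Delta\le12\cdot2^{\log12\cdot\log d/\log\Delta+\log\Delta}=12\cdot2^{2\sqrt{\log12\cdot\log d}}.$$
Since $2\sqrt{\log12}<3.8$, the factor $\log^4d$ is absorbed in $2^{4\sqrt{\log d}}$.
\end{proof}

When the degrees are small, we can also invert in almost linear time.

\begin{corollary}
Suppose that all $d_i\le L$. Given $a\in A(T)$, we can compute $a^*\in A(T)$ and $a_0\in R$ with cost $O(L^3d\cdot16^{\sqrt{\log d}})$, such that $aa^*=a_0$, and $a$ is a unit if and only if $a_0$ is.
\end{corollary}

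\begin{proof}
Let $A_i=A(T_1,\ldots,T_i)$, $A_0=R$ and $a_n=a$. For $i=n,\ldots,1$, form the $d_i\times d_i$ matrix over $A_{i-1}$ of multiplication by $a_i\in A_i$. Let $a_{i-1}$ be its determinant, which is a unit if and only if $a_i$ is.

The algorithm of Berkowitz (1984) computes the characteristic polynomial of this matrix with $O(d_i^4)$ additions, subtractions and multiplications in $A_{i-1}$. Within the same bound, the Cayley--Hamilton theorem gives $a_i^*\in A_i$ with $a_ia_i^*=a_{i-1}$. Put $a^*=a_1^*\cdots a_n^*$, multiplying from the left so that the $i$th partial product lies in $A_i$. The cost follows from Theorem~\ref{main}, since $\sum_i d_i^4\,d_1\cdots d_{i-1}\le2L^3d$.
\end{proof}

\begin{remark}\rm
(i) It is essential that the polynomials of block $j$ are computed over the deformed ring $O_{j-1}$. All the blocks then belong to one deformation, and Lemma~\ref{lattice} bounds the poles by $\sum\kappa_j$. A separate parameter for each block would multiply the sizes of the representatives by a factor of order $\kappa_j$ at every level.

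(ii) We have not optimized the constants $12$ and $16$, and we make no claim about practical running times. The two factors $12^m$ and $\Delta$ pull in opposite directions, so no choice of blocks in this analysis gives a quasi--linear bound for all $T$.
\end{remark}

\begin{center}{\bf References}\end{center}

Abhyankar, S.S., Moh, T.T. (1973). Newton--Puiseux expansion and generalized Tschirnhausen transformation I. {\em J. Reine Angew. Math.} {\bf 260}, 47--83.

Aubry, P., Lazard, D., Moreno Maza, M. (1999). On the theories of triangular sets. {\em J. Symbolic Computation} {\bf 28}, 105--124.

Berkowitz, S.J. (1984). On computing the determinant in small parallel time using a small number of processors. {\em Information Processing Letters} {\bf 18}, 147--150.

Bini, D. (1980). Relations between exact and approximate bilinear algorithms. Applications. {\em Calcolo} {\bf 17}, 87--97.

Bj\"orklund, A., Husfeldt, T., Kaski, P., Koivisto, M. (2007). Fourier meets M\"obius: fast subset convolution. {\em Proc. STOC 2007}, 67--74.

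Bostan, A., Chowdhury, M.F.I., van der Hoeven, J., Schost, \'E. (2011). Homotopy techniques for multiplication modulo triangular sets. {\em J. Symbolic Computation} {\bf 46}, 1378--1402.

Cantor, D.G., Kaltofen, E. (1991). On fast multiplication of polynomials over arbitrary algebras. {\em Acta Informatica} {\bf 28}, 693--701.

von zur Gathen, J., Gerhard, J. (2013). {\em Modern Computer Algebra, 3rd Edition}. Cambridge University Press.

van der Hoeven, J., Lecerf, G. (2019). Accelerated tower arithmetic. {\em J. Complexity} {\bf 55}, 101402.

van der Hoeven, J., Lecerf, G. (2020). Directed evaluation. {\em J. Complexity} {\bf 60}, 101498.

van der Hoeven, J., Lecerf, G. (2025). Plane curve germs and contact factorization. {\em Applicable Algebra in Engineering, Communication and Computing} {\bf 36}.

Lebreton, R. (2015). Relaxed Hensel lifting of triangular sets. {\em J. Symbolic Computation} {\bf 68}, 230--258.

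Li, X., Moreno Maza, M., Schost, \'E. (2009). Fast arithmetic for triangular sets: from theory to practice. {\em J. Symbolic Computation} {\bf 44}, 891--907.

MacLane, S. (1936). A construction for absolute values in polynomial rings. {\em Trans. Amer. Math. Soc.} {\bf 40}, 363--395.

Norton, G.H. (1995). On $n$--dimensional sequences. I. {\em J. Symbolic Computation} {\bf 20}, 71--92.

Schost, \'E. (2005). Multivariate power series multiplication. {\em Proc. ISSAC 2005}, 293--300.

\end{document}
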